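\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\cl}{cl}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The limits of fairness for strategy-proof\\ ordinal allocation rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fairly $m$ indivisible goods can be divided among $n$ agents by a deterministic strategy-proof rule that asks agents to rank the goods. We do not assume efficiency, neutrality or non-bossiness, and goods may be discarded. First, we show that proportionality up to $k$ goods requires $k\geq m/(212n)$. For all $n$ and $m$, this is within an absolute constant of what is achieved by ignoring the reports. The order $m/n$ is also optimal for envy-freeness up to $k$ items when all items are allocated, whether they are goods or chores. Then, we show that no rule guarantees more than a fraction $(n+7)/(m-4n-7)$ of the maximin share when $m>4n+7$. Hence, for each fixed number of agents, the optimal guarantee is $\Theta(1/m)$, even with free disposal.
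\end{abstract}

\section{Introduction}

Ordinal allocation rules divide a set of indivisible goods on the basis of the rankings that agents submit. Drafts and other picking procedures are the usual examples. Such a rule should be fair. It should also be strategy-proof: no agent should gain from a false ranking, whatever the additive values behind her true one.

Each goal is easy to meet alone. If agents pick in rotation, each of them is within one good of her proportional share, but the procedure can be manipulated. If each agent makes all her picks in a single turn, nobody can manipulate, but the outcome may be very unfair. It is natural to ask how much fairness a more elaborate strategy-proof rule can offer.

\citet{ABM} raised this question for the maximin share. With $n$ agents and $m$ goods, they gave a rule that guarantees a fraction of order $1/m$ of that share, and they left open whether much more is possible. To our knowledge, matching impossibility results have been published in two cases. One is that of two agents who must receive all the goods \citep{ABCM}. The other is that of neutral and non-bossy rules \citep{BM}. Both rest on a characterization of the strategy-proof rules. Neither covers a rule in which an agent's report changes what the others get, or what is discarded, without changing her own bundle. Yet this is an obvious way to protect an agent: use her ranking to limit what the others may take.

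We show that such rules do not improve the order of the guarantee. Our results hold for every deterministic strategy-proof ordinal rule, with any number of agents and with free disposal.

First, we consider proportionality up to $k$ goods. A fixed partition of the goods achieves $k=\lceil m/n\rceil$. We prove that every strategy-proof rule needs $k\geq m/(212n)$. Thus, by this measure, reading the reports improves the worst case by at most a constant factor. The same conclusion follows for envy-freeness up to $k$ goods, unless the rule sometimes discards a constant fraction of all the goods. It also follows for the division of chores.

Next, we turn to the maximin share. For $m>4n+7$, we prove that no strategy-proof rule guarantees more than a fraction $(n+7)/(m-4n-7)$ of it. So the rule of \citet{ABM} has the optimal order for every fixed $n$.

Two limits should be stated. Our upper and lower bounds on the maximin share differ by a factor of order $n$, so we do not determine the dependence on $n$ for that criterion. Also, we do not treat general rules that use the intensities of preferences.

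\subsection{Related literature}

A long line of work shows that strategy-proofness, together with axioms such as efficiency or non-bossiness, leaves only sequential dictatorships \citep{Papai,KM,EK}. \citet{BM} dispense with efficiency. They prove that strategy-proof, neutral and non-bossy rules let agents pick fixed quotas in a fixed order, and they derive strong limits on fairness. \citet{ABCM} use none of these auxiliary axioms. They characterize the strategy-proof rules that divide all the goods between two agents. As \citet{BM} stress, this does not settle the case of more agents or that of free disposal. Both papers cover cardinal reports. We restrict the reports to rankings and remove their other assumptions.

The maximin share is due to \citet{Budish}. Envy-freeness up to one good goes back to \citet{LMMS} and \citet{Budish}, and proportionality up to one good to \citet{CFS}. See \citet{survey} for a survey.

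Ordinal information is not by itself the obstacle. Without incentive constraints, rankings suffice for a fraction of order $1/\log n$ of the maximin share \citep{HS}. Guarantees that do not depend on $m$ are also compatible with truthfulness in expectation \citep{BFM}.

Our proofs use the classical link between matroids and sets that are optimal for all weights with a given order \citep{Gale,Edmonds}. We do not characterize the rules. We compare the matroids of different agents on a random profile in which two rankings are made to agree in one position.

Section \ref{sec:prelim} presents the model. Section \ref{sec:structure} proves two properties shared by all strategy-proof rules. Section \ref{sec:main} contains the main theorems, and Section \ref{sec:chores} deals with chores. Section \ref{sec:summary} collects the bounds. The two longer proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

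\subsection{Model}

There is a set of \emph{agents} $N=\{1,\ldots,n\}$, with $n\geq2$, and a set $M$ of $m$ \emph{goods}. Agent $i$ reports a strict \emph{ranking} $P_i$ of $M$. A \emph{profile} is a list $P=(P_1,\ldots,P_n)$, and $P_{-i}$ is this list without $P_i$. A \emph{top segment} of $P_i$ is the set of its $t$ best goods, for some $0\leq t\leq m$.

A \emph{valuation} is a function $v:M\to\mathbb{R}_{\geq0}$, extended to sets by $v(S)=\sum_{g\in S}v(g)$. It is \emph{consistent} with $P_i$ if $gP_ih$ implies $v(g)\geq v(h)$. The consistent valuations are exactly the non-negative combinations of indicators of top segments.

A \emph{rule} $f$ assigns to each profile $P$ pairwise disjoint bundles $f_1(P),\ldots,f_n(P)\subseteq M$. It is \emph{complete} if their union is always $M$. We assume completeness only where we say so.

\subsection{Strategy-proofness and fairness}

\begin{definition}
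A rule $f$ is \textbf{strategy-proof} if, for each profile $P$, each agent $i$, each ranking $P_i'$, and each valuation $v$ consistent with $P_i$,
\[
v(f_i(P))\geq v(f_i(P_i',P_{-i})).
\]
\end{definition}

The \emph{maximin share} of $v$ is $\mu(v)=\max\min_j v(B_j)$, where the maximum is over all partitions of $M$ into $n$ possibly empty sets $B_1,\ldots,B_n$. Throughout, $k$ is a positive integer. In each of the following properties, the condition must hold for each profile $P$, each agent $i$, and each valuation $v$ consistent with $P_i$. A rule $f$ is:
\begin{itemize}
\item \emph{proportional up to $k$ goods} (PROP$k$) if $v(f_i(P)\cup B)\geq v(M)/n$ for some $B\subseteq M$ with $|B|\leq k$;
\item \emph{envy-free up to $k$ goods} (EF$k$) if, for each agent $j$, $v(f_i(P))\geq v(f_j(P)\setminus B)$ for some $B\subseteq M$ with $|B|\leq k$;
\item \emph{$\alpha$-MMS} if $v(f_i(P))\geq\alpha\mu(v)$.
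\end{itemize}
All these conditions, and strategy-proofness, are preserved under limits of valuations. So nothing changes if they are imposed only for positive valuations without ties.

\begin{remark}\label{rem:prop}
A rule is PROP$k$ if and only if
\begin{equation}\label{eq:prop}
|f_i(P)\cap S|\geq \frac{|S|}{n}-k
\end{equation}
for each $P$, each $i$, and each top segment $S$ of $P_i$. For necessity, take $v$ to be the indicator of $S$. For sufficiency, add to $f_i(P)$ the $k$ best goods that it lacks, or all of them if there are fewer. The resulting set has at least $|S|/n$ goods of each top segment $S$.
\end{remark}

\section{Strategy-proof rules and contested goods}\label{sec:structure}

Fix a rule $f$, an agent $i$, and the reports $P_{-i}$. For $S\subseteq M$, let
\[
r(S)=\max_{P_i}|f_i(P_i,P_{-i})\cap S|
\qquad\text{and}\qquad
\cl(S)=\{g\in M: r(S\cup\{g\})=r(S)\}.
\]
We call $r(S)$ the \emph{rank} of $S$ and $\cl(S)$ its \emph{closure}. The set $\cl(\emptyset)$ consists of the goods that agent $i$ cannot obtain with any report. The next result is the matroid property of \citet{Gale} and \citet{Edmonds}, in our setting.

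\begin{proposition}\label{prop:matroid}
Let $f$ be strategy-proof, and fix $i$ and $P_{-i}$. Then,
\begin{enumerate}
\item[(i)] $|f_i(P)\cap S|=r(S)$ whenever $S$ is a top segment of $P_i$;
\item[(ii)] $r$ is the rank function of a matroid on $M$;
\item[(iii)] $g\in f_i(P)$ if and only if $g\notin\cl(\{h:hP_ig\})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) is strategy-proofness for the indicator of $S$. For (ii), it is clear that $r$ is integer-valued and monotone, with $0\leq r(S)\leq|S|$. Given $S,T\subseteq M$, choose $P_i$ having both $S\cap T$ and $S\cup T$ as top segments, and let $A=f_i(P)$. By (i),
\[
r(S\cap T)+r(S\cup T)=|A\cap S|+|A\cap T|\leq r(S)+r(T),
\]
so $r$ is submodular. For (iii), apply (i) to the set of goods above $g$, and to that set together with $g$.
\end{proof}

We use three standard facts about matroids \citep[Chapter 1]{Oxley}. Closure is monotone, $r(\cl(S))=r(S)$, and the exchange property holds:
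\begin{equation}\label{eq:exchange}
g\in\cl(S\cup\{h\})\setminus\cl(S)
\quad\Longrightarrow\quad
h\in\cl(S\cup\{g\})\setminus\cl(S).
\end{equation}

Proposition \ref{prop:matroid} concerns one agent at a time. The matroids of different agents are related because no good can be given twice. We express this through a random profile.

Let $L\geq1$ be an integer with $nL\leq m$. Consider an array $x=(x_{is})$ of goods, with $i\in N$ and $1\leq s\leq L$, in which no row has a repetition. It defines a profile $P(x)$: agent $i$ ranks $x_{i1},\ldots,x_{iL}$ first, in this order, and then the other goods according to a fixed order of $M$. Let $X_{is}=\{x_{i1},\ldots,x_{is}\}$ and $X_{i0}=\emptyset$. Write $r_i$ and $\cl_i$ for the rank and closure of agent $i$ at $P_{-i}(x)$. They do not depend on row $i$.

From now on, $x$ is uniformly distributed over the arrays whose $nL$ entries are \emph{all distinct}. For $i\neq j$, define
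\[
q(i,j,s)=\Pr\big[x_{js}\in\cl_i(X_{i,s-1})\big].
\]
This is the probability that agent $i$ would fail to obtain the $s$-th good of agent $j$ if she also placed it in position $s$.

\begin{proposition}\label{prop:contest}
If $f$ is strategy-proof, then for all distinct $i,j\in N$ and all $1\leq s\leq L$,
\[
q(i,j,s)+q(j,i,s)\geq1.
\]
\end{proposition}
\begin{proof}
Let $\mathcal Y$ be the set of arrays $y$ in which $y_{is}=y_{js}$ and no other two entries coincide. Overwriting $x_{is}$ with $x_{js}$ maps $x$ to an array $y\in\mathcal Y$. Each member of $\mathcal Y$ has exactly $m-nL+1$ preimages, so $y$ is uniform on $\mathcal Y$.

This operation changes neither the other rows nor the first $s-1$ entries of row $i$. By Proposition \ref{prop:matroid} (iii), $q(i,j,s)$ is therefore the fraction of arrays $y\in\mathcal Y$ with $y_{is}\notin f_i(P(y))$. Likewise, $q(j,i,s)$ is the fraction of arrays in the same set with $y_{js}\notin f_j(P(y))$. Since $y_{is}=y_{js}$ and bundles are disjoint, each array is counted at least once.
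\end{proof}

\section{Bounds on fairness}\label{sec:main}

By Proposition \ref{prop:contest}, the first few choices of an agent must shut her out of half of the other agents' first few choices, on average. Her choices are random, and her matroid does not depend on them. We show that this is possible only if some large set of goods has small rank. An agent who values just that set is then treated unfairly.

\subsection{Proportionality and envy}

A constant rule that partitions $M$ into bundles of size at most $\lceil m/n\rceil$ is strategy-proof and complete. It is also PROP$k$ and EF$k$ for $k=\lceil m/n\rceil$. No rule does substantially better.

\begin{theorem}\label{thm:prop}
If a rule is strategy-proof and PROP$k$, then $m\leq212\,nk$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:prop}.
\end{proof}

The idea of the proof is as follows. Under PROP$k$, a set of rank $t$ has at most $n(t+k)$ goods. Take $L=8k$, and consider the goods listed by the other agents that lie in the closure of the list of agent $i$. For some $i$ there are at least $(n-1)L/2$ of them in expectation. Now sample $L$ goods from the other lists. The sampled goods that lie in that closure must then have expected rank of order $L$. On the other hand, if $m$ is much larger than $nk$, the closure of any $2L$ goods is a small part of $M$. So the random list of agent $i$ is nearly independent of the sample in her matroid, and its closure meets the sample in a set of small rank. These two estimates are incompatible.

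\begin{corollary}\label{cor:ef}
Let $f$ be strategy-proof and EF$k$, and suppose that it never discards more than $d$ goods. Then,
\[
m\leq212\,n\big(k+\lceil d/n\rceil\big).
\]
In particular, $k\geq m/(212n)$ if $f$ is complete.
\end{corollary}
\begin{proof}
Let $S$ be a top segment of $P_i$. By EF$k$ for the indicator of $S$, we have $|f_j(P)\cap S|\leq|f_i(P)\cap S|+k$ for each $j$. Adding over $j$ gives $|S|-d\leq n(|f_i(P)\cap S|+k)$. By Remark \ref{rem:prop}, $f$ is proportional up to $k+\lceil d/n\rceil$ goods, and Theorem \ref{thm:prop} applies.
\end{proof}

\subsection{Maximin shares}

In the rule of \citet{ABM}, agents $1,\ldots,n-1$ pick one good each, in this order, and agent $n$ receives the rest. It is strategy-proof. If $m\geq n$, each agent gets one of her $n$ best goods. Every partition into $n$ sets has a set containing none of her $n-1$ best goods, so the rule is $\frac{1}{m-n+1}$-MMS. Their finer analysis gives the factor $1/\lfloor(m-n+2)/2\rfloor$. The next theorem shows that the dependence on $m$ cannot be improved.

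\begin{theorem}\label{thm:mms}
Assume $m>4n+7$. If a rule is strategy-proof and $\alpha$-MMS, then
\[
\alpha\leq\frac{n+7}{m-4n-7}.
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:mms}.
\end{proof}

For this result, lists of length three suffice. An agent can be denied a good for two reasons. Either no report obtains it, or her earlier choices exclude it. Any positive guarantee allows at most $n-1$ goods of the first kind, which is a third of the goods listed by the others. Proposition \ref{prop:contest} asks for a half. So one or two random choices must exclude some obtainable good with probability bounded away from zero. By the exchange property, a constant fraction of $M$ then has rank at most two.

\begin{corollary}\label{cor:mms}
For each fixed $n\geq2$, the best maximin share guarantee of a strategy-proof rule is $\Theta(1/m)$ as $m\to\infty$, whether or not goods may be discarded.
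\end{corollary}

\begin{remark}
Theorems \ref{thm:prop} and \ref{thm:mms} also cover some rules with cardinal reports. Suppose that agents report positive valuations without ties, and that each agent's bundle depends on her own report only through its ranking. It may depend on the other reports in any way. Fixing one valuation for each ranking yields a rule in our sense, which inherits strategy-proofness, PROP$k$ and $\alpha$-MMS.
\end{remark}

\section{The case of chores}\label{sec:chores}

Suppose now that $M$ is a set of chores, all of which must be assigned. Agents rank chores from easiest to hardest. An additive cost function $c:M\to\mathbb{R}_{\geq0}$ is consistent with $P_i$ if $gP_ih$ implies $c(g)\leq c(h)$. A complete rule is \emph{strategy-proof for chores} if $c(f_i(P))\leq c(f_i(P_i',P_{-i}))$ for all $P$, $i$, $P_i'$ and all $c$ consistent with $P_i$. It is \emph{EF$k$ for chores} if, for all $P$, $i$, $j$ and all such $c$, there is $B$ with $|B|\leq k$ and $c(f_i(P)\setminus B)\leq c(f_j(P))$. The constant rule again achieves $k=\lceil m/n\rceil$.

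\begin{theorem}\label{thm:chores}
If a complete rule is strategy-proof and EF$k$ for chores, then $m\leq424\,nk$.
\end{theorem}
\begin{proof}
Unit costs are consistent with every ranking, so $|f_i(P)|$ does not depend on $P_i$. Let $S$ be a top segment of $P_i$. The indicator of $M\setminus S$ is a consistent cost function, so reporting $P_i$ minimizes the number of chores that agent $i$ receives outside $S$. Hence it maximizes the number that she receives in $S$. It follows that $f$ is strategy-proof when the items are read as goods.

Next, EF$k$ for agent $j$ with unit costs gives $|f_j(P)|\leq|f_i(P)|+k$. Adding over $j$, we get $|f_i(P)|\geq m/n-k$. Also, EF$k$ for agent $i$ with the indicator of $M\setminus S$ gives $|f_i(P)\setminus S|\leq|f_j(P)\setminus S|+k$. Adding over $j$, we get $|f_i(P)\setminus S|\leq(m-|S|)/n+k$. Therefore,
\[
|f_i(P)\cap S|\geq\frac{|S|}{n}-2k.
\]
By Remark \ref{rem:prop}, $f$ is proportional up to $2k$ goods, and Theorem \ref{thm:prop} applies.
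\end{proof}

\section{Summary}\label{sec:summary}

Table \ref{tab} collects the results. In the first three rows the bounds agree up to an absolute constant, for all $n$ and $m$. In the last row they agree up to a factor of order $n$ when $m$ is large. We have not tried to optimize the constants.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}
\hline
Requirement & Attainable & Necessary & \\
\hline\hline
PROP$k$, free disposal & $k=\lceil m/n\rceil$ & $k\geq m/(212n)$ & Th.~\ref{thm:prop}\\
\hline
EF$k$, complete & $k=\lceil m/n\rceil$ & $k\geq m/(212n)$ & Cor.~\ref{cor:ef}\\
\hline
EF$k$ for chores & $k=\lceil m/n\rceil$ & $k\geq m/(424n)$ & Th.~\ref{thm:chores}\\
\hline
$\alpha$-MMS, free disposal & $\alpha=\frac{1}{\lfloor(m-n+2)/2\rfloor}$ & $\alpha\leq\frac{n+7}{m-4n-7}$ & Th.~\ref{thm:mms}\\
\hline
\end{tabular}
\caption{\emph{Fairness of deterministic strategy-proof ordinal rules. The last row assumes $m>4n+7$, and its attainable value is from \citet{ABM}.}}
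\label{tab}
\end{table}

\appendix

\section{Appendix}

Both proofs use the random array $x$ of Section \ref{sec:structure}. Given the rows other than $i$ and the entries $x_{i1},\ldots,x_{i,s-1}$, the entry $x_{is}$ is uniform on a set of more than $m-nL$ goods. Hence, for any set $F\subseteq M$ determined by that information,
\begin{equation}\label{eq:hit}
\Pr\big[x_{is}\in F\,\big|\,\text{other rows},\,x_{i1},\ldots,x_{i,s-1}\big]\leq\frac{|F|}{m-nL}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:prop}}\label{app:prop}

Let $f$ be strategy-proof and PROP$k$, and suppose that $m>212nk$. Set $L=8k$, so that $m-nL>204nk$. Every set of goods is a top segment of some ranking. Thus, by \eqref{eq:prop} and Proposition \ref{prop:matroid} (i), $|S|\leq n(r_i(S)+k)$ for each $i$, each $x$, and each $S\subseteq M$. Applying this to $\cl_i(S)$ gives
\begin{equation}\label{eq:size}
|\cl_i(S)|\leq n(r_i(S)+k).
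\end{equation}

Let $C_i$ be the set of the $(n-1)L$ entries of $x$ outside row $i$, and let $D_i=C_i\cap\cl_i(X_{iL})$. By monotonicity of closure and Proposition \ref{prop:contest},
\[
\sum_{i\in N}\E|D_i|\geq\sum_{i\in N}\sum_{j\neq i}\sum_{s=1}^{L}q(i,j,s)\geq\frac{n(n-1)L}{2}.
\]
So we can fix an agent $i$ with
\begin{equation}\label{eq:many}
\E|D_i|\geq\frac{(n-1)L}{2}.
\end{equation}
We drop the index $i$ from $r_i$, $\cl_i$, $C_i$, $D_i$ and $X_{is}$.

Draw $L$ positions of the array outside row $i$, uniformly, with replacement, and independently of $x$. Let $g_1,\ldots,g_L$ be the goods in these positions. Put $G_t=\{g_1,\ldots,g_t\}$, $G_0=\emptyset$, $G=G_L$, and
\[
R=r(G\cap D).
\]

\medskip
\noindent\textbf{Claim 1: $\boldsymbol{\E R<L/12}$.}
Since $G\subseteq C$, we have $G\cap D=G\cap\cl(X_L)$. By submodularity and monotonicity,
\[
R\leq r(G)+r(\cl(X_L))-r(G\cup\cl(X_L))\leq L-\big[r(G\cup X_L)-r(G)\big].
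\]
Add $x_{i1},\ldots,x_{iL}$ to $G$ one at a time. The rank increases by one at step $s$ unless $x_{is}\in\cl(G\cup X_{s-1})$. Therefore,
\[
R\leq\big|\{s: x_{is}\in\cl(G\cup X_{s-1})\}\big|.
\]
Condition on the drawn positions. The set $\cl(G\cup X_{s-1})$ is then determined by the other rows and the first $s-1$ entries of row $i$. As $r(G\cup X_{s-1})\leq2L$, it has at most $n(2L+k)=17nk$ goods by \eqref{eq:size}. By \eqref{eq:hit},
\[
\E R\leq L\cdot\frac{17nk}{m-nL}<\frac{17L}{204}=\frac{L}{12}.
\]
This proves the claim.

\medskip
\noindent\textbf{Claim 2: $\boldsymbol{\E|D|\leq(2n-1)\E R+nk}$.}
Let $R_t=r(G_t\cap D)$, so that $0=R_0\leq R_1\leq\cdots\leq R_L=R$. Given $x$ and $g_1,\ldots,g_{t-1}$, the good $g_t$ is uniform on $C$. If it belongs to $D\setminus\cl(G_{t-1}\cap D)$, then $R_t=R_{t-1}+1$. By \eqref{eq:size}, this set has at least $|D|-n(R_{t-1}+k)$ goods. Taking expectations and using $R_{t-1}\leq R$,
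\[
\E[R_t-R_{t-1}]\geq\frac{\E|D|-n\,\E R-nk}{(n-1)L}.
\]
Adding over $t=1,\ldots,L$ gives $(n-1)\E R\geq\E|D|-n\,\E R-nk$. This proves the claim.

\medskip
Since $n\geq2$, we have $2n-1\leq3(n-1)$ and $n\leq2(n-1)$. By the two claims and $2k=L/4$,
\[
\E|D|\leq(n-1)(3\,\E R+2k)<(n-1)\Big(\frac L4+\frac L4\Big)=\frac{(n-1)L}{2},
\]
which contradicts \eqref{eq:many}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:mms}}\label{app:mms}

Let $f$ be strategy-proof and $\alpha$-MMS. We may assume $\alpha>0$. Set $L=3$, and define
\[
Z_i=\cl_i(\emptyset),\qquad b_i=n-|Z_i|,\qquad \kappa=\frac{1+1/\alpha}{m-3n}.
\]
Both $Z_i$ and $b_i$ are determined by the rows other than $i$.

\medskip
\noindent\textbf{Claim 1.} \emph{We have $b_i\geq1$. Moreover, if $S\cap Z_i=\emptyset$ and $r_i(S)\leq t$ for an integer $t\geq1$, then $|S|\leq t\,b_i(1+1/\alpha)$.}

Suppose that $|Z_i|\geq n$. Let agent $i$ rank $Z_i$ first, and let $v$ be the indicator of $Z_i$. Then $\mu(v)\geq1$, while her bundle has value zero. This contradicts $\alpha>0$, so $b_i\geq1$.

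Now let agent $i$ rank $Z_i$ first and $S$ next. Let $v$ equal $m$ on $Z_i$, one on $S$, and zero elsewhere. She receives no good of $Z_i$, and by Proposition \ref{prop:matroid} (i) she receives $r_i(Z_i\cup S)=r_i(S)$ goods of $S$. So her bundle has value at most $t$. Put each good of $Z_i$ in a separate set, and split $S$ as evenly as possible among the other $b_i$ sets. This shows that $\mu(v)\geq\lfloor|S|/b_i\rfloor$. Hence $\lfloor|S|/b_i\rfloor\leq t/\alpha$, and
\[
|S|\leq b_i(1+t/\alpha)\leq t\,b_i(1+1/\alpha).
\]
This proves the claim.

\medskip
\noindent\textbf{Claim 2.} \emph{For all $i\neq j$ and $s\in\{1,2,3\}$,}
\[
q(i,j,s)\leq\Pr[x_{js}\in Z_i]+\binom{s}{2}\kappa\,\E b_i.
\]

Condition on the rows other than $i$, and suppose that $g=x_{js}\notin Z_i$. If $g\in\cl_i(X_{i,s-1})$, there is $t$ with $1\leq t\leq s-1$ such that $g\in\cl_i(X_{it})\setminus\cl_i(X_{i,t-1})$. By \eqref{eq:exchange},
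\[
x_{it}\in\cl_i(X_{i,t-1}\cup\{g\})\setminus Z_i.
\]
The set on the right has rank at most $t$, and it is determined by the other rows and the first $t-1$ entries of row $i$. By Claim 1 and \eqref{eq:hit}, this event has conditional probability at most $t\,b_i\kappa$. Adding over $t$ and averaging over the other rows proves the claim.

\medskip
Define the averages
\[
b=\frac1n\sum_{i\in N}\E b_i
\qquad\text{and}\qquad
\lambda_s=\frac{1}{n(n-1)}\sum_{i\in N}\sum_{j\neq i}\Pr[x_{js}\in Z_i].
\]
By Claim 1, $b\geq1$. The entries of $x$ are distinct, so at most $|Z_i|=n-b_i$ of them lie in $Z_i$. Thus,
\begin{equation}\label{eq:loops}
\lambda_1+\lambda_2+\lambda_3\leq\frac{n-b}{n-1}\leq1.
\end{equation}
By Proposition \ref{prop:contest}, the average of $q(i,j,s)$ over ordered pairs is at least $1/2$. So Claim 2 gives
\[
\lambda_1\geq\frac12,\qquad
\lambda_2+b\kappa\geq\frac12,\qquad
\lambda_3+3b\kappa\geq\frac12.
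\]
Adding the first two inequalities and using \eqref{eq:loops}, we obtain
\[
(n-1)\,b\kappa\geq b-1.
\]
Adding all three and using \eqref{eq:loops}, we obtain
\[
8\,b\kappa\geq1.
\]
The sum of these two bounds is $(n+7)\,b\kappa\geq b$, so $\kappa\geq1/(n+7)$. Therefore,
\[
\frac1\alpha\geq\frac{m-3n}{n+7}-1=\frac{m-4n-7}{n+7},
\]
as stated. \hfill$\square$

\end{document}
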